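\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wud}{W^{\uparrow\downarrow}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\tY}{\widetilde{Y}}

\title{Product-Based High-Dimensional Expanders\\ with Optimal Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
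\maketitle

\begin{abstract}
We give a combinatorial construction of bounded-degree simplicial complexes on which every up-down walk has an essentially optimal spectral gap. For every dimension $H$ and every $\epsilon>0$, the construction turns an arbitrary bounded-degree expander graph into an unweighted bounded-degree $H$-dimensional complex whose walk on $k$-dimensional faces has gap at least $\frac{1-\epsilon}{k+2}$ for all $k<H$. No such family attains $\frac{1}{k+2}$. The best previous combinatorial construction, due to Golowich (RANDOM 2021), achieves $\Omega(\frac{1}{k^2\log H})$, and reaching $\Omega(\frac1k)$ was left there as an open problem. Our complexes are built on a power of the graph, using steps in the graph and the bitwise XOR of vertex names. We also show that constructions which act only locally on the graph cannot beat $O(\frac{1}{k^2})$, which confirms and extends a barrier suggested by Golowich. Our complexes are not good local spectral expanders, and the analysis does not go through their links.
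\end{abstract}

\section{Introduction}
Bounded-degree expander graphs can be obtained from algebra, from random sampling, or from combinatorial operations such as the zig-zag product \cite{RVW02}. In higher dimensions the choice is much narrower. The bounded-degree complexes with the strongest known expansion all come from group theory, and finding combinatorial replacements for them is a well-known problem (see for instance \cite{BDM24}).

In this paper, we give a combinatorial construction that matches the algebraic ones in a standard measure of high-dimensional expansion, the spectral gap of the high-order random walks. It takes any expander graph as a black box. We also explain why the earlier product-based constructions could not reach this bound.

\subsection{High-dimensional expanders}
A \textbf{simplicial complex} is a family of sets, called faces, that is closed under taking subsets. A face with $k+1$ vertices has dimension $k$. The $k$-dimensional \textbf{up-down walk} of Kaufman and Mass \cite{KM17} adds a random vertex to a $k$-dimensional face and then deletes a random vertex. We seek, for each fixed $H$, arbitrarily large $H$-dimensional complexes of bounded degree on which all these walks have large spectral gap. As in \cite{Gol21}, the degree may be any constant, and the object of study is the dependence of the gap on $k$. A given vertex survives a step with probability $\frac{k+1}{k+2}$, so the natural target is $\frac{1}{k+2}$.

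The usual route to such a bound is \textbf{local expansion}, meaning expansion of the links of all faces \cite{DK17,Opp18,KO20,AL20}. Ramanujan complexes \cite{LSV05} and coset complexes \cite{KO18,OP22} have bounded degree and arbitrarily good local expansion, and so come arbitrarily close to the target. Several other constructions have excellent local expansion, but their degree grows with the number of vertices \cite{Gol23,BDM24,DLW25,HR26,Mao26}.

Combinatorial constructions of bounded degree have done considerably worse. Liu, Mohanty, and Yang \cite{LMY20} took a product of an expander $G$ with a complete complex, so that each face lies over an edge of $G$. The resulting gap is $\Omega(\frac{\nu_2(G)}{k2^k})$ \cite{AL20}, where $\nu_2(G)$ is the gap of $G$. Golowich \cite{Gol21} reweighted the faces of this product and obtained
\[
\frac{\nu_2(G)}{(1+\log H)(k+2)(k+1)}.
\]
To our knowledge this has remained the best bound for a combinatorial construction. Golowich gave heuristic evidence that no reweighting can improve the quadratic dependence on $k$, and asked for a combinatorial construction with gap $\Omega(\frac1k)$.

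\subsection{Contributions}
We resolve this problem, with the optimal leading constant. For every $H$ and $\epsilon>0$, Theorem~\ref{thm:main} converts any family of bounded-degree expanders into a family of unweighted bounded-degree $H$-dimensional complexes with gap at least
\[
\frac{1-\epsilon}{k+2}\qquad\text{for all }0\le k\le H-1.
\]
The factor $1-\epsilon$ cannot be replaced by $1$ (Corollary~\ref{cor:upper}). The longer up-down walks and the swap walks on the weighted version of our complex also satisfy near-optimal bounds (Corollary~\ref{cor:other}). The price is a degree that is doubly exponential in $H\log H$, together with poor local expansion.

We then prove the barrier suggested in \cite{Gol21}. Every weighting of the earlier product has gap $O(\frac1{k^2})$, unless a single vertex of $G$ carries a constant fraction of the weight (Corollary~\ref{cor:upper}). More generally, the bound $O(\frac1{k^2})$ holds whenever faces lie over sets of bounded diameter in a high-girth graph, and the implied constant does not depend on the diameter (Theorem~\ref{thm:barrier}). Our construction escapes this barrier by using one nonlocal operation: it names the vertices of $G$ by arbitrary bit strings and takes XORs of names.

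Several of our ingredients have precedents. As in \cite{LMY20,Gol21}, the complex is a union of constant-sized complete complexes. As in coset complexes \cite{KO18}, its vertices are orbits of small groups. Adding one coordinate to another is a classical source of expansion \cite{Mar73,CK23}. Splitting a function into two parts that are contracted by different operations follows the analysis of the zig-zag and semidirect products \cite{RVW02,ALW01}. Our variance decomposition is a simple instance of a standard method for Markov chains \cite{JSTV04,CE22}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:construct} describes the construction and states the main result. Section~\ref{sec:exp} proves it. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:disc} discusses what remains open.

\section{Background and preliminaries}
\label{sec:prelim}
For a reversible Markov chain $W$, let $\omega_2(W)$ be the second largest eigenvalue, and let $\nu_2(W)=1-\omega_2(W)$ be the \textbf{spectral gap}. For a graph, these symbols refer to its random walk. If $(\sigma,\sigma')$ is one step of the stationary chain, then
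\begin{equation}
\label{eq:poincare}
\nu_2(W)=\min_{f\text{ nonconstant}}\frac{\cE(f)}{\Var(f(\sigma))},\qquad\text{where }\cE(f)=\tfrac12\E\,(f(\sigma)-f(\sigma'))^2.
\end{equation}

\begin{definition}
An \textbf{$H$-dimensional complex} $X$ consists of a finite family $X(H)$ of $(H+1)$-element sets, called \textbf{top faces}, together with all their subsets. Each top face has a positive weight, and $X$ is \textbf{unweighted} if these weights are equal. The set of $k$-dimensional faces is $X(k)$. The distribution $\pi_k$ on $X(k)$ is obtained by choosing a top face with probability proportional to its weight, and then a uniformly random $(k+1)$-element subset. The \textbf{degree} of $X$ is the largest number of top faces containing one vertex.
\end{definition}

\begin{definition}
For $0\le k\le H-1$, the \textbf{up-down walk} $\Wud_k(X)$ is the reversible chain on $X(k)$ whose stationary step $(\sigma,\sigma')$ is obtained by sampling $\tau\sim\pi_{k+1}$ and then two independent uniformly random $k$-dimensional faces $\sigma,\sigma'\subset\tau$.
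\end{definition}

\begin{definition}
For $-1\le j\le H-2$ and $\sigma\in X(j)$, the \textbf{link graph} of $\sigma$ has an edge $\tau\setminus\sigma$ of weight $\pi_{j+2}(\tau)$ for each $\tau\in X(j+2)$ containing $\sigma$. The link graph of the empty face is the \textbf{1-skeleton}. The \textbf{$j$-dimensional local expansion} $\nu^{(j)}(X)$ is the least spectral gap of the link graph of a face in $X(j)$.
\end{definition}

We will apply the following result only to complexes of constant size.
\begin{theorem}[\cite{AL20}]
\label{thm:AL}
Every $H$-dimensional complex $X$ satisfies, for $0\le k\le H-1$,
\[
\nu_2(\Wud_k(X))\ge\frac1{k+2}\prod_{j=-1}^{k-1}\nu^{(j)}(X).
\]
\end{theorem}

We also need basic Fourier analysis. Let $A=\bF_2^N$. Real functions on $A$ and on $A^m$ carry the inner product $\langle f,g\rangle=\E_x f(x)g(x)$, with $x$ uniform. The characters $\chi_y(x)=(-1)^{\sum_i x_i\cdot y_i}$ for $y\in A^m$ form an orthonormal basis, and we write $g=\sum_y\hat g(y)\chi_y$. The \textbf{level} of $\chi_y$ is $|y|=|\{i\in[m]:y_i\ne0\}|$.

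For a group $\Gamma$ of permutations of $A^m$, the operator $P_\Gamma g=\E_{\gamma\in\Gamma}\,g\circ\gamma$ is the orthogonal projection onto the $\Gamma$-invariant functions. Hence for every subgroup $\Lambda\le\Gamma$,
\begin{equation}
\label{eq:subgroup}
\|P_\Gamma g\|^2\le\|P_\Lambda g\|^2=\langle g,P_\Lambda g\rangle.
\end{equation}

\section{Construction}
\label{sec:construct}
Fix integers $H,d\ge1$ and reals $0<\nu\le1$ and $0<\epsilon<\frac12$. The input is a connected simple graph $G$ on $n\ge2$ vertices with maximum degree at most $d$ and $\nu_2(G)\ge\nu$. We use the constants
\begin{equation}
\label{eq:params}
q=\left\lceil\frac{4H(2d+1)}{\epsilon}\right\rceil,\qquad
D=\left\lceil\frac{6q^H}{\nu}\ln\frac4\epsilon\right\rceil,\qquad
m=8q^HD+1,
\end{equation}
none of which depends on $n$. Let $N=\lceil\log_2n\rceil$ and $A=\bF_2^N$. The first step is to present $G$ as a list of matchings on $A$.

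\begin{lemma}
\label{lem:matchings}
One can compute in polynomial time involutions $\mu_1,\dots,\mu_{2d}$ of $A$ such that every $f:A\to\bR$ of mean zero satisfies
\[
\sum_{a=1}^{2d}\langle f,f-f\circ\mu_a\rangle\ge\frac\nu3\|f\|^2.
\]
\end{lemma}
\begin{proof}
Attach $2^N-n<n$ new leaves to distinct vertices of $G$, and identify the resulting vertex set with $A$ in any way. Split the edges of $G$ greedily into $2d-1$ matchings, and let the new edges form one more. Let $\mu_a$ swap the endpoints of each edge in the $a$th matching and fix all other points.

Let $\Sigma_1$ and $\Sigma_2$ be the sums of $(f(u)-f(v))^2$ over the old and the new edges respectively. The left side of the claim equals $(\Sigma_1+\Sigma_2)/|A|$. By \eqref{eq:poincare}, and since all degrees are at least $1$, some constant $c$ satisfies $\sum_{u\in V(G)}(f(u)-c)^2\le\Sigma_1/\nu$. A leaf $v$ attached to $u$ has $(f(v)-c)^2\le2(f(v)-f(u))^2+2(f(u)-c)^2$. Therefore
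\[
\sum_{u\in A}f(u)^2\le\sum_{u\in A}(f(u)-c)^2\le\frac{3\Sigma_1}{\nu}+2\Sigma_2\le\frac3\nu(\Sigma_1+\Sigma_2).\qedhere
\]
\end{proof}

We work on the product $A^m$. Each vertex of the complex will assign a role to every coordinate, and will record a point of $A^m$ up to the moves that these roles allow.

\begin{definition}
A \textbf{role vector} is an element $\rho\in[q]^m$. Coordinate $i$ is a \textbf{walker} if $\rho(i)\le2d$, a \textbf{source} if $\rho(i)=2d+1$, and a \textbf{target} otherwise. Let $\Gamma_\rho$ be the group of permutations of $A^m$ generated by the moves
\begin{align*}
x_i&\leftarrow\mu_{\rho(i)}(x_i)&&\text{for each walker }i,\\
x_i&\leftarrow x_i+x_j&&\text{for each target }i\text{ and each source }j.
\end{align*}
The orbit of $x$ under $\Gamma_\rho$ is denoted by $[x]_\rho$.
\end{definition}

No move changes a source, so these moves are commuting involutions. There are at most $m^2$ of them, and hence $|[x]_\rho|\le2^{m^2}$.

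\begin{definition}
\label{def:Y}
For $x\in A^m$, let $Y_x$ be the unweighted complex with top faces
\[
\{(b,\rho_b,[x]_{\rho_b}):0\le b\le H\}\qquad\text{for all }\rho_0,\dots,\rho_H\in[q]^m.
\]
Let $Y=\bigcup_xY_x$, where the weight of a top face is the number of $x$ for which it lies in $Y_x$.
\end{definition}

Thus $Y_x$ is a complete $(H+1)$-partite complex with parts of size $q^m$, indexed by $b$. A random top face of $Y$ is a uniformly random top face of $Y_x$ for a uniformly random $x$.

The weights of $Y$ are integers between $1$ and $2^{m^2}$. To remove them, we use a constant-sized gadget that makes each top face belong to just one piece. A similar constraint on top faces appears in the local lifts of \cite{BDM24}.

\begin{definition}
\label{def:tY}
Let $p$ be the least prime with $p\ge q^m2^{m^2}$. Choose $c:A^m\to\bZ_p$ so that $c(x)\ne c(x')$ whenever $x\neq x'$ lie in a common orbit of some $\Gamma_\rho$. Each point conflicts with fewer than $p$ others, so $c$ can be found greedily. Let $\tY_x$ be the unweighted complex with top faces
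\[
\{(b,\rho_b,[x]_{\rho_b},z_b):0\le b\le H\},
\]
where $\rho_0,\dots,\rho_H\in[q]^m$ are arbitrary and the \textbf{labels} $z_0,\dots,z_H\in\bZ_p^2$ satisfy
\[
z_0+\dots+z_H\in\{(u,u^2+c(x)):u\in\bZ_p\}.
\]
Let $\tY$ be the unweighted complex $\bigcup_x\tY_x$.
\end{definition}

If $\tY_x$ and $\tY_{x'}$ share a top face, then $x$ and $x'$ lie in a common orbit and $c(x)=c(x')$, so $x=x'$. All the $\tY_x$ have the same number of top faces. Hence a uniformly random top face of $\tY$ is a uniformly random top face of $\tY_x$ for a uniformly random $x$.

\subsection{Main result}
\begin{theorem}
\label{thm:main}
For fixed $H,d,\nu,\epsilon$, the complexes $Y$ and $\tY$ have $\Theta(n^m)$ vertices, have degree $2^{O(Hm^2)}$, and can be computed from $G$ in polynomial time. For every $0\le k\le H-1$,
\[
\nu_2(\Wud_k(Y))\ge\frac{1-\epsilon}{k+2}\qquad\text{and}\qquad\nu_2(\Wud_k(\tY))\ge\frac{1-2\epsilon}{k+2}.
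\]
\end{theorem}

The gap of $G$ enters only through $m=(Hd/\epsilon)^{O(H)}/\nu$. It affects the size and the degree of the complex, but not the bound on its gap.

The statements about size are immediate. We have $n\le|A|<2n$, and each $\Gamma_\rho$ has between $2^{-m^2}|A|^m$ and $|A|^m$ orbits. A vertex of $\tY$ lies in at most $2^{m^2}$ of the pieces $\tY_x$, and in at most $(q^mp^2)^H$ top faces of each. The same bounds hold for $Y$. All faces can be listed by running through $x\in A^m$. The spectral bounds are proved in Section~\ref{sec:exp}.

\subsection{The two kinds of moves}
Inside one piece $Y_x$, the up-down walk already has gap at least $\frac1{k+2}$. The difficulty is to move between pieces. A face does not change when $x$ is moved by a permutation that belongs to the groups $\Gamma_\rho$ of all its vertices. We therefore want these intersections of groups to mix $A^m$ very well on average.

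A coordinate is a walker of the same kind for all the vertices of a face only with exponentially small probability. A similar exponentially rare event slows down the construction of \cite{LMY20}. For a character of high level this does not matter, since it has many coordinates at which the event may occur. The XOR moves deal with characters of low level. A given coordinate is very likely to be a target for all the vertices of the face, and since $m$ is huge, many other coordinates are sources for all of them. Adding a random combination of these sources to the target turns a character of low level into one of high level, so no function of low level is close to invariant.

\section{Expansion}
\label{sec:exp}
Let $\brho=(\rho_1,\dots,\rho_H)$ consist of $H$ independent uniformly random role vectors. Write $\Gamma_\brho=\bigcap_{t=1}^H\Gamma_{\rho_t}$ and $P_\brho=P_{\Gamma_\brho}$. The following estimate is the core of the analysis.

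\begin{theorem}
\label{thm:core}
Every $g:A^m\to\bR$ of mean zero satisfies $\E_\brho\|P_\brho g\|^2\le\epsilon\|g\|^2$.
\end{theorem}

We prove it in Section~\ref{sec:coreproof}, after deriving its consequences. The first is that no function of a face is well predicted by $x$.

\begin{corollary}
\label{cor:correlation}
Let $x\in A^m$ be uniform, and let $\xi$ be a random variable that is independent of $x$ and includes $\brho$. Suppose that $F(x,\xi)$ is a real function such that $F(\cdot,\xi)$ is $\Gamma_\brho$-invariant for every $\xi$. Then $\Var(\E[F\mid x])\le\epsilon\Var(F)$.
\end{corollary}
\begin{proof}
Assume that $\E F=0$, and let $g(x)=\E[F\mid x]$. By invariance, Cauchy--Schwarz, and Theorem~\ref{thm:core},
\[
\|g\|^2=\E_\xi\langle g,F(\cdot,\xi)\rangle=\E_\xi\langle P_\brho g,F(\cdot,\xi)\rangle\le\sqrt\epsilon\,\|g\|\sqrt{\E F^2}.\qedhere
\]
\end{proof}

Next we bound the gaps of the pieces.

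\begin{lemma}
\label{lem:pieces}
For all $x$ and all $0\le k\le H-1$, we have $\nu_2(\Wud_k(Y_x))\ge\frac1{k+2}$ and $\nu_2(\Wud_k(\tY_x))\ge\frac{1-\epsilon}{k+2}$.
\end{lemma}
\begin{proof}
Every link graph of $Y_x$ is complete multipartite with equal parts and equal weights. Such a graph has $\omega_2\le0$, so Theorem~\ref{thm:AL} gives the first bound.

In a random top face of $\tY_x$, the role vectors and any $H$ of the $H+1$ labels are independent and uniform. So the link graphs of faces of dimension at most $H-3$ are again complete multipartite with equal parts and weights. The link graph of a face of dimension $H-2$ is bipartite on two copies of $[q]^m\times\bZ_p^2$. It joins $(\rho,z)$ to $(\rho',z')$ when $z+z'$ lies in a fixed translate of $\{(u,u^2):u\in\bZ_p\}$. Its nontrivial singular values are therefore $0$ and the numbers
\[
\bigl|\E_{u\in\bZ_p}e^{2\pi i(s_1u+s_2u^2)/p}\bigr|\qquad\text{for }(s_1,s_2)\in\bZ_p^2\setminus\{(0,0)\}.
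\]
This Gauss sum equals $0$ if $s_2=0$ and $p^{-1/2}$ otherwise. Since $p^{-1/2}\le1/q\le\epsilon$, we get $\nu^{(H-2)}(\tY_x)\ge1-\epsilon$, and Theorem~\ref{thm:AL} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be $Y$ or $\tY$, with pieces $X_x$, and let $\gamma$ be the corresponding bound in Lemma~\ref{lem:pieces}. Fix $f:X(k)\to\bR$. A stationary step $(\sigma,\sigma')$ of $\Wud_k(X)$ can be sampled by choosing $x$ uniformly and then a stationary step of $\Wud_k(X_x)$. Applying \eqref{eq:poincare} in each piece gives
\begin{equation}
\label{eq:mixture}
\cE(f)\ge\gamma\,\E_x\Var(f(\sigma)\mid x)=\gamma\bigl(\Var(f(\sigma))-\Var(\E[f(\sigma)\mid x])\bigr).
\end{equation}
Because $k+1\le H$, the face $\sigma$ can be generated as follows. Choose $k+1$ random parts, give them the role vectors $\rho_1,\dots,\rho_{k+1}$ from $\brho$, and in the case of $\tY$ give them independent uniform labels. These choices $\xi$ are independent of $x$. For fixed $\xi$, the face does not change when $x$ is moved by an element of $\Gamma_\brho$. Corollary~\ref{cor:correlation} thus yields
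\begin{equation}
\label{eq:facecorr}
\Var(\E[f(\sigma)\mid x])\le\epsilon\Var(f(\sigma)).
\end{equation}
By \eqref{eq:mixture} and \eqref{eq:facecorr}, the gap of $\Wud_k(X)$ is at least $(1-\epsilon)\gamma$, which proves both bounds.
\end{proof}

The same argument controls two other families of walks. Bounds like the first one below are the spectral input to the construction of double samplers \cite{DK17,DHK19}. The second concerns the partite swap walks of \cite{DD19}; see also \cite{AJT19}.

\begin{corollary}
\label{cor:other}
The complex $Y$ has the following properties.
\begin{enumerate}
\item For $0\le\ell<k\le H$, the walk that goes up from $Y(\ell)$ to $Y(k)$ and then back down has second eigenvalue at most $\frac{\ell+1}{k+1}+\epsilon$.
\item Let $\sigma$ and $\sigma'$ be the restrictions of a random top face to two fixed, disjoint, nonempty sets of parts. Then all real functions $f,f'$ satisfy
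\[
|\Cov(f(\sigma),f'(\sigma'))|\le\epsilon\sqrt{\Var(f(\sigma))\Var(f'(\sigma'))}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $f:Y(\ell)\to\bR$ and $\tau\in Y(k)$, let $Uf(\tau)$ be the average of $f$ over the $\ell$-dimensional faces of $\tau$. The second eigenvalue in question is the maximum of $\Var(Uf)/\Var(f)$. By Lemma~\ref{lem:pieces}, averaging from dimension $j$ to dimension $j+1$ inside $Y_x$ multiplies the variance by at most $\frac{j+1}{j+2}$. Hence $\Var(Uf\mid x)\le\frac{\ell+1}{k+1}\Var(f\mid x)$. Since $\E[Uf\mid x]=\E[f\mid x]$, the first claim follows from \eqref{eq:facecorr} and the law of total variance.

In the second claim, $\sigma$ and $\sigma'$ are independent given $x$, so the covariance equals that of $\E[f(\sigma)\mid x]$ and $\E[f'(\sigma')\mid x]$. Both faces have at most $H$ vertices, so Corollary~\ref{cor:correlation} applies to each, and Cauchy--Schwarz finishes the proof.
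\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}
\label{sec:coreproof}
We treat the high and the low levels separately.

\begin{lemma}
\label{lem:high}
If $g$ is a linear combination of characters of level greater than $D$, then $\E_\brho\|P_\brho g\|^2\le\frac\epsilon4\|g\|^2$.
\end{lemma}
\begin{proof}
Let $\Lambda\le\Gamma_\brho$ be generated by the moves $x_i\leftarrow\mu_a(x_i)$ for those $i\in[m]$ and $a\le2d$ with $\rho_1(i)=\dots=\rho_H(i)=a$. Write $M_af=f\circ\mu_a$. Then $P_\Lambda=B_1\otimes\dots\otimes B_m$, where $B_i=\frac12(I+M_a)$ if all the role vectors give coordinate $i$ the same role $a\le2d$, and $B_i=I$ otherwise. The operators $B_i$ are independent, with common mean
\[
B=I-\frac1{2q^H}\sum_{a=1}^{2d}(I-M_a).
\]
So by \eqref{eq:subgroup}, $\E_\brho\|P_\brho g\|^2\le\langle g,B^{\otimes m}g\rangle$.

The operator $B$ is an average of orthogonal projections, so it is positive semidefinite. It fixes the constants, and by Lemma~\ref{lem:matchings} it has norm at most $1-\frac{\nu}{6q^H}$ on functions of mean zero. For $J\subset[m]$, the characters $\chi_y$ with $\{i:y_i\neq0\}=J$ span the tensor product of the mean-zero functions at the coordinates in $J$ and the constants elsewhere. These spaces are mutually orthogonal and invariant under $B^{\otimes m}$. When $|J|>D$, the norm of $B^{\otimes m}$ on such a space is at most $\exp(-\frac{\nu D}{6q^H})\le\frac\epsilon4$ by \eqref{eq:params}.
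\end{proof}

\begin{lemma}
\label{lem:low}
If $g$ is a linear combination of characters with levels between $1$ and $D$, then $\E_\brho\|P_\brho g\|^2\le\frac\epsilon2\|g\|^2$.
\end{lemma}
\begin{proof}
Let $T$ be the set of coordinates that are targets in all of $\rho_1,\dots,\rho_H$, and let $S$ be the set of those that are sources in all of them. For $u\in\bF_2^{T\times S}$, let $\gamma_u$ replace $x_i$ by $x_i+\sum_{j\in S}u_{ij}x_j$ for every $i\in T$. These maps form a subgroup of $\Gamma_\brho$. They permute the characters: $\chi_y\circ\gamma_u=\chi_{y^u}$, where
\[
y^u_j=y_j+\sum_{i\in T}u_{ij}y_i\quad\text{for }j\in S,\qquad y^u_j=y_j\quad\text{for }j\notin S.
\]
The map $y\mapsto y^u$ is an involution. Take $u$ uniformly at random. By \eqref{eq:subgroup},
\[
\|P_\brho g\|^2\le\E_u\sum_y\hat g(y)\hat g(y^u)\le\sum_y\hat g(y)^2\Pr_u[\,|y^u|\le D\,].
\]
The second inequality bounds each term with $|y|,|y^u|\le D$ by $\frac12(\hat g(y)^2+\hat g(y^u)^2)$, and uses that all other terms vanish. It therefore suffices to show that $\Pr_{\brho,u}[\,|y^u|\le D\,]\le\frac\epsilon2$ for each fixed $y\ne0$.

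Choose $i$ with $y_i\ne0$. By a union bound, $\Pr[i\notin T]\le H(2d+1)/q\le\frac\epsilon4$. Now fix $\brho$ with $i\in T$. The entries $y^u_j$ for $j\in S$ depend on different columns of $u$, so they are independent. Each is nonzero with probability at least $\frac12$, since flipping $u_{ij}$ changes it. Hence $\E_u2^{-|y^u|}\le(3/4)^{|S|}$. Given that $i\in T$, the size of $S$ is binomial with parameters $m-1$ and $q^{-H}$, so
\[
\E\bigl[2^{-|y^u|}\bigm|i\in T\bigr]\le\Bigl(1-\frac1{4q^H}\Bigr)^{m-1}\le e^{-2D}.
\]
By Markov's inequality, $\Pr[\,|y^u|\le D\mid i\in T\,]\le2^De^{-2D}\le e^{-D}\le\frac\epsilon4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Write $g=g_1+g_2$, where $g_1$ contains the levels from $1$ to $D$ and $g_2$ contains the higher levels. These two functions are orthogonal. By Lemmas~\ref{lem:high} and~\ref{lem:low},
\[
\E_\brho\|P_\brho g\|^2\le2\E_\brho\|P_\brho g_1\|^2+2\E_\brho\|P_\brho g_2\|^2\le\epsilon\|g_1\|^2+\epsilon\|g_2\|^2=\epsilon\|g\|^2.\qedhere
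\]
\end{proof}

\section{Upper bounds on the spectral gap}
\label{sec:upper}
This section shows that the constant in Theorem~\ref{thm:main} is optimal, and that local operations on $G$ cannot achieve it. We begin with the standard bound that comes from testing against sums over vertices.

\begin{proposition}
\label{prop:linear}
Suppose that the 1-skeleton of an $H$-dimensional complex $X$ has second eigenvalue at least $\lambda\ge0$. Then for $0\le k\le H-1$,
\[
\nu_2(\Wud_k(X))\le\frac{1-\lambda}{(k+2)(1+k\lambda)}.
\]
\end{proposition}
\begin{proof}
The bound decreases with $\lambda$, so we may assume that $\lambda$ is the second eigenvalue. Let $g$ be an eigenfunction for it with mean $0$ and variance $1$ under $\pi_0$, and put $f(\sigma)=\sum_{\alpha\in\sigma}g(\alpha)$. Two distinct random vertices $\alpha,\alpha'$ of a random face satisfy $\E g(\alpha)g(\alpha')=\lambda$. Thus $\Var(f)=(k+1)(1+k\lambda)$. A step of the walk exchanges such a pair with probability $\frac{k+1}{k+2}$ and otherwise stays put, so $\cE(f)=\frac{k+1}{k+2}(1-\lambda)$.
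\end{proof}

\begin{corollary}
\label{cor:upper}
Let $X$ be an $H$-dimensional complex, and let $0\le k\le H-1$.
\begin{enumerate}
\item If $X$ is unweighted, has degree at most $\overline d$, and has sufficiently many vertices in terms of $H$ and $\overline d$, then $\nu_2(\Wud_k(X))\le\frac{1-1/\overline d}{k+2}$.
\item Suppose that $H\ge2$, that $X(0)\subset V(G)\times[s]$ for some graph $G$, and that every face projects into an edge of $G$. If $\pi_0(\{v\}\times[s])\le\frac18$ for all $v\in V(G)$, then $\nu_2(\Wud_k(X))\le\frac7{(k+2)(k+8)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $W$ be the walk on the 1-skeleton, and let $\lambda=\omega_2(W)$. For the first claim, choose two disjoint top faces with no edge between them. From any vertex of either face, $W$ stays in that face with probability at least $1/\overline d$. So the Rayleigh quotient of $W$ is at least $1/\overline d$ on the span of the two indicator functions, and $\lambda\ge1/\overline d$.

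For the second claim, let $f_v$ be the indicator of $\{v\}\times[s]$, and let $\beta=\sum_v(\E f_v)^2\le\frac18$. Two distinct random vertices of a top face lie over different vertices of $G$ with probability at most $\frac{H+1}{2H}\le\frac34$. Hence, with inner products taken under $\pi_0$,
\[
\frac14\le\sum_v\langle f_v,Wf_v\rangle\le\beta+\lambda(1-\beta),
\]
which gives $\lambda\ge\frac18$. Both claims now follow from Proposition~\ref{prop:linear}.
\end{proof}

The second claim covers the graph-product-based constructions of \cite{Gol21} with arbitrary weights, and shows that the bound there is optimal in that class up to a factor of $O(\log H)$. Some condition on $\pi_0$ is needed, since a complete complex could sit over a single vertex of $G$.

One might hope to do better by letting a face spread over a large ball of $G$. The 1-skeleton can then be an excellent expander, and Proposition~\ref{prop:linear} gives no obstruction. The quadratic barrier persists nonetheless.

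\begin{theorem}
\label{thm:barrier}
Let $X$ be an $H$-dimensional complex, let $R\ge1$ be an integer, and let $G$ be a graph of girth greater than $4R+1$. Suppose that $\phi:X(0)\to V(G)$ sends any two vertices of a common face to points at distance at most $R$. Suppose also that the preimage of every ball of radius $R$ has $\pi_0$-measure at most $\frac12$. Then for $0\le k\le H-1$,
\[
\nu_2(\Wud_k(X))\le\frac{6000}{(k+1)^2}.
\]
\end{theorem}

There are bounded-degree expanders of arbitrarily large girth \cite{LPS88}. So the theorem applies to any construction that works for all expanders, spreads its weight evenly over $G$, and keeps each face over a set of bounded diameter. This includes constructions on $V(G)^m$ that use only boundedly many graph steps in each coordinate, since $\phi$ may be the first projection.

\subsection{Proof of Theorem~\ref{thm:barrier}}
Put $K=k+1$. For a nonempty face $\sigma$, let $T_\sigma$ be the union of the shortest paths between points of $\phi(\sigma)$. It lies in a ball of radius $2R$, so it is a tree by the girth assumption. Its leaves belong to $\phi(\sigma)$. Hence every path in $T_\sigma$ is a shortest path of $G$ and has length at most $R$.

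For $\sigma\in X(k)$, the \textbf{mass} of a set of vertices of $G$ is the number of vertices of $\sigma$ that $\phi$ sends into it. The \textbf{depth} $g_v(\sigma)$ of $v\in T_\sigma$ is $K$ minus the largest mass of a component of $T_\sigma-v$, where the largest mass is $0$ if there are no components. For $v\notin T_\sigma$, set $g_v(\sigma)=0$. Call a function on $X(k)$ \textbf{$L$-Lipschitz} if it changes by at most $L$ in any step of the up-down walk.

\begin{lemma}
\label{lem:depth}
Each $g_v$ is $1$-Lipschitz. Moreover, for each $\sigma\in X(k)$:
\begin{enumerate}
\item some $v$ has $g_v(\sigma)\ge K/2$;
\item for every $t>0$, the set $\{v:g_v(\sigma)\ge t\}$ is empty or a subtree of $T_\sigma$;
\item the set $\{v:g_v(\sigma)>K/3\}$ is a path.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma,\sigma'\subset\tau\in X(k+1)$, then computing their depths in the larger tree $T_\tau$ gives the same values. The masses of any set with respect to $\sigma$ and $\sigma'$ differ by at most $1$, which proves the Lipschitz property.

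For the first item, take a centroid of $T_\sigma$, that is, a vertex whose removal leaves only components of mass at most $K/2$.

For the second, let $v$ be an interior vertex of the path from $v_1$ to $v_2$. A component of $T_\sigma-v$ misses some $v_i$, and then it lies inside a component of $T_\sigma-v_i$. Thus $g_v\ge\min\{g_{v_1},g_{v_2}\}$.

For the third, suppose that a vertex $v$ has three neighbors $v_1,v_2,v_3$ of depth greater than $K/3$. Let $C_i$ be the component of $T_\sigma-v$ containing $v_i$. Its complement is a component of $T_\sigma-v_i$, so $C_i$ has mass at least $g_{v_i}>K/3$. This is impossible for three disjoint sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $\gamma=\nu_2(\Wud_k(X))$, which we may assume is positive. Expectations are over $\sigma\sim\pi_k$. Let $t_j(\sigma)$ be the $j$th largest of the depths $g_v(\sigma)$, with $t_j=0$ for $j>|V(G)|$. Since $t_1\ge K/2$, there is an integer $r\ge1$ with
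\[
\E t_r\ge\frac{5K}{12}>\E t_{r+1}.
\]
For $v\in V(G)$, define
\[
h_v=\max_{v':\,\dist(v,v')\le r}g_{v'},\qquad
\Psi_v=\max\bigl\{0,\ \min\{g_v-K/3,\ h_v-t_{r+1}\}\bigr\}.
\]
The functions $t_j$ and $h_v$ are $1$-Lipschitz, so $\Psi_v$ is $2$-Lipschitz. We will use the $\Psi_v$ as test functions in \eqref{eq:poincare}.

We first bound their total energy. If $\Psi_v(\sigma)>0$, then $v$ lies on the path $\{g>K/3\}$ and within distance $r$ of the subtree $\{g>t_{r+1}\}$, which has at most $r$ vertices. One of these two sets contains the other, so there are at most $3r$ such $v$. A step of the walk therefore changes at most $6r$ of the values $\Psi_v$, and
\begin{equation}
\label{eq:energy}
\sum_v\cE(\Psi_v)\le\tfrac12\cdot6r\cdot2^2=12r.
\end{equation}

Next we bound their total variance. Let $\Delta=\max\{0,\min\{t_r-K/3,\ K/2-t_{r+1}\}\}$. If $\Delta(\sigma)>0$, then $\{g\ge t_r\}$ is a subtree with at least $r$ vertices, and it contains a vertex of depth at least $K/2$. At least $r$ of its vertices are within distance $r$ of that vertex, and each of them has $\Psi_v\ge\Delta$. Thus $\sum_v\Psi_v^2\ge r\Delta^2$ for every $\sigma$.

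If $\Psi_v(\sigma)\ne0$, then $v\in T_\sigma$, so all of $\phi(\sigma)$ lies within distance $R$ of $v$. By hypothesis, this has probability at most $\frac12$. Cauchy--Schwarz then gives $(\E\Psi_v)^2\le\frac12\E\Psi_v^2$, and so
\begin{equation}
\label{eq:variance}
\sum_v\Var(\Psi_v)\ge\frac12\sum_v\E\Psi_v^2\ge\frac r2(\E\Delta)^2.
\end{equation}
Together, \eqref{eq:poincare}, \eqref{eq:energy}, and \eqref{eq:variance} show that $\E\Delta\le\sqrt{24/\gamma}$.

Finally, each $t_j$ is $1$-Lipschitz, so $\Var(t_j)\le\frac1{2\gamma}$ by \eqref{eq:poincare}. By the choice of $r$,
\[
\E\Delta\ge\frac K{12}-\E|t_r-\E t_r|-\E|t_{r+1}-\E t_{r+1}|\ge\frac K{12}-\sqrt{\frac2\gamma}.
\]
Comparing the two bounds on $\E\Delta$ gives $\gamma\le144(\sqrt2+\sqrt{24})^2/K^2<6000/K^2$.
\end{proof}

\section{Discussion and future directions}
\label{sec:disc}
Theorem~\ref{thm:main} determines the best up-down gap that can be obtained from an arbitrary expander graph at bounded degree. It does not give a combinatorial construction of bounded-degree complexes with near-optimal local expansion, and that problem remains open.

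In fact, the links of $Y$ expand worse than those in \cite{LMY20,Gol21}. Let $H\ge2$, and take $x=(x_1,0,\dots,0)$ and $a$ with $\mu_a(x_1)\ne x_1$. Let $\rho$ give the first coordinate the role $a$ and make all others sources, so that $[x]_\rho$ consists of two points $x,x'$. The link graph of $(0,\rho,[x]_\rho)$ is the sum of two complete multipartite graphs, one from $Y_x$ and one from $Y_{x'}$. A shared vertex must make the first coordinate a walker, so the shared vertices form a fraction $\theta\le2d/q$ of each graph. The function that is $0$ on the shared vertices, and is $+1$ and $-1$ on the remainders of the two graphs, has mean zero and Rayleigh quotient $1-\theta$. Hence $\nu^{(0)}(Y)\le2d/q<\epsilon$. So at bounded degree, near-optimal mixing of all the up-down walks is compatible with arbitrarily poor local expansion. It would be interesting to know which applications of high-dimensional expanders need only global properties such as those in Corollary~\ref{cor:other}.

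Our quantitative costs are also large. The degree is doubly exponential in $H\log H$, far above that of the algebraic constructions, and the complex has polynomially many more vertices than $G$. Both costs come from the choice of $m$, which must compensate for events of probability $q^{-H}$. We leave open whether a black-box construction can achieve a gap of $\Omega(\frac1k)$ with degree $2^{\mathrm{poly}(H)}$.

\end{document}
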